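\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\N{\mathbb{N}_0}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathcal{T}}
\newcommand\LL{\mathcal{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\PC{\mathcal{P}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Value sets in orbits of rational functions]{Value sets in orbits of rational functions: sharp bounds in the arithmetic dynamical Mordell--Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

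\begin{document}

\begin{abstract}
Fix rational functions $\phi$ and $\lambda$ of degree at least two over a finitely generated field $K$ of characteristic zero, and a point $a\in\PP^1(K)$ with infinite $\phi$-orbit. We prove that $\{n\ge 0:\phi^n(a)\in\lambda(\PP^1(K))\}$ consists of a finite set and at most two infinite arithmetic progressions, and that its eventual period is at most $2\deg\lambda$. Both bounds are attained. Cahn, Jones and Spear obtained bounds of this kind when $\lambda$ is conjugate to a power map. For a map $\lambda$ of degree $m$ from an arbitrary curve, we show that the period is at most $\max\{2m,(m^2-4)/8\}$, which is attained for infinitely many $m$. It is at most $\max\{m,4\}$ unless $\phi$ is a Latt\`es map and $K$ contains an imaginary quadratic field. The progressions are complete from time $O(\log m)$ on, uniformly in $K$, $\phi$ and $a$, and this order of growth is optimal.
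\end{abstract}

\maketitle

\section{Introduction}

For a rational function $\phi$ over a field $K$, write $\phi^n$ for its $n$-fold composite and $O^+_\phi(a)=\{\phi^n(a):n\ge0\}$ for the orbit of $a\in\PP^1(K)$. The dynamical Mordell--Lang conjecture \cite{BGT} predicts that, in characteristic zero, an orbit on a variety visits a given subvariety along finitely many arithmetic progressions. Cahn, Jones and Spear \cite{CJS} introduced an arithmetic counterpart, in which the subvariety is replaced by the set of values of a morphism at rational points.

The following notation is fixed for the whole paper. The field $K\subset\C$ is finitely generated over $\Q$, the map $\phi\in K(x)$ has degree $d\ge2$, and $a\in\PP^1(K)$ has infinite orbit. The curve $Y$ is smooth, projective and geometrically irreducible over $K$, and $\lambda:Y\to\PP^1$ is a $K$-morphism of degree $m\ge2$. Our subject is the index set
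\[
I=\{n\in\N:\phi^n(a)\in\lambda(Y(K))\}.
\]

Suppose that $\lambda$ is conjugate over $K$ to $x^m$ and that $I$ is infinite. Then \cite[Theorem 1.5]{CJS} states that $I$ is a union of at most three arithmetic progressions, singletons included, with moduli at most $m$ if $m\ge3$ and at most $6$ if $m=2$. For general $\lambda$, \cite[Conjecture 1.6]{CJS} asserts that $I$ is a finite union of progressions. This was proved by Hyde and Zieve \cite[Chapter 5]{Hyde}, and for rational functions $\lambda$ over number fields by Pakovich \cite{Pak}. So there is a least $M\ge1$ such that $n\in I\Leftrightarrow n+M\in I$ for all large $n$. We call $M$ the \emph{period} of $I$.

We show that bounds of the strength found in \cite{CJS} hold with no hypothesis on the rational function $\lambda$.

\begin{theorem}\label{main}
Let $\lambda\in K(x)$ be any rational function of degree $m\ge2$. Then $I$ is the union of a finite set and at most two infinite arithmetic progressions. The moduli of these progressions divide $M$, and $M\le 2m$.
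\end{theorem}

For $m=2$ this gives $M\le4$, a bound announced without proof in \cite{CJS} for $\lambda(x)=x^2$. The next theorem allows any curve $Y$. It shows that complex multiplication is the only source of periods larger than $\max\{m,4\}$, and it bounds the time at which the progressions set in.

\begin{theorem}\label{general}
Let $Y$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item[(a)] We have $M\le\max\{m,4\}$, unless $\phi$ is a Latt\`es map and $K$ contains an imaginary quadratic field.
\item[(b)] In every case, $M\le\max\{2m,(m^2-4)/8\}$.
\item[(c)] If a residue class modulo $M$ has infinite intersection with $I$, then $I$ contains every $n\ge 40000\log m$ in that class.
\end{enumerate}
\end{theorem}

In particular $M\le\max\{m,4\}$ for all $\phi$ and $\lambda$ when $K=\Q$. We have not determined the best constant in (c). Apart from that constant, the two theorems are sharp in the following sense.

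\begin{theorem}\label{sharp}
Each of the following occurs for suitable $K$, $\phi$, $\lambda$ and $a$.
\begin{enumerate}
\item[(a)] For any $m\equiv2\pmod4$, with $\lambda\in K(x)$: the set $I=2m\N$, and also the set $I=\{n\in\N:n\equiv0,1\pmod 4\}$.
\item[(b)] For $m=2\ell$ with $\ell$ any odd prime, and $Y$ of genus one: the period $M=(m^2-4)/8$, with at least $m/8$ infinite progressions needed to describe $I$.
\item[(c)] With $K=\Q$: the period $M=m$, for any $m$; and the set $I=\{n:n\ge\log_2m\}$, for $m$ any power of $2$.
\item[(d)] For any $k$, with $d=2$, $m=4$ and $\lambda\in K(x)$: an infinite set $I$ that is not a union of fewer than $k$ progressions, singletons included.
\end{enumerate}
\end{theorem}

By (d), one feature of \cite[Theorem 1.5]{CJS} fails for general $\lambda$. Even when $I$ is infinite, the size of the finite set in Theorem \ref{main} cannot be bounded in terms of $d$ and $m$.

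Taking $a$ transcendental in Theorem \ref{general}(c) yields a statement about functional decomposition.

\begin{corollary}\label{leftfactor}
Let $\phi,\lambda\in\C(x)$ have degree at least two. If $\phi^n\in\lambda\circ\C(x)$ for some $n$, then the same is true for every $n\ge40000\log\deg\lambda$.
\end{corollary}

The closest earlier quantitative results for general $\lambda$ are those of Hyde and Zieve \cite[Chapter 5]{Hyde}. They bound the moduli and initial terms of the infinite progressions in terms of $m$ alone. Their method applies the pigeonhole principle to a finite set of covers, and the resulting bounds are much larger than polynomial in $m$. Pakovich \cite{Pak} showed that $M=1$ when $\lambda$ is a rational function over a number field and $\phi$ is not a generalized Latt\`es map. A version of Corollary \ref{leftfactor} with a bound depending on both degrees is in \cite{Pak2}; for logarithmic bounds on decompositions of polynomial iterates, see \cite{ZM}.

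As in \cite{CJS,Hyde,Pak}, we begin with Faltings' theorem, which directs attention to the components of genus at most one of the curves $\phi^n(x)=\lambda(y)$. We follow Pakovich in describing these components by an orbifold invariant under $\phi$. Three further steps give the bounds. A count of postcritical points shows that the invariant orbifold appears after $O(\log m)$ iterations. The fibers over the points $\phi^n(a)$ are then encoded by sections of an arithmetic fundamental group, on which $\phi$ acts, in the main cases, by an affine map. Finally, a rigidity statement for maps with cyclic symmetry, proved using the connectivity of vertex-transitive graphs, prevents different components from contributing unrelated progressions.

Sections \ref{secorb}--\ref{secsym} are geometric. The first two construct the invariant orbifold, and the third proves the rigidity statement. Section \ref{secpi} sets up the fundamental group. Sections \ref{secsph} and \ref{seclat} treat orbifolds of positive and zero Euler characteristic. Theorems \ref{main} and \ref{general} are deduced in Section \ref{secproofs}, and the examples of Theorem \ref{sharp} are constructed in Section \ref{secex}. The proofs do not assume the theorems of \cite{CJS,Hyde,Pak}.

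\section{Abundant orbifolds}\label{secorb}

In Sections \ref{secorb}--\ref{secsym} all curves are smooth and projective over $\overline K$. A \emph{cover} is a finite map $u:Z\to\PP^1$, where $Z$ may be disconnected. Its pullback $\phi^*u:\phi^*Z\to\PP^1$ is the normalization of the curve $\phi(x)=u(z)$, mapped to $\PP^1$ by $x$. We write $e_u(z)$ for the ramification index.

An \emph{orbifold} is a function $\nu:\PP^1(\overline K)\to\Z_{\ge1}$ whose support $\supp\nu=\{x:\nu(x)>1\}$ is finite. Put
\[
\chi(\nu)=2-\sum_x\Big(1-\frac1{\nu(x)}\Big),\qquad
(\phi^*\nu)(x)=\frac{\nu(\phi(x))}{\gcd\big(\nu(\phi(x)),e_\phi(x)\big)},
\]
and $\nu^{(k)}=(\phi^k)^*\nu$. Pullback respects composition, pointwise divisibility and least common multiples. For a cover $u$, let $\nu_u(x)$ be the least common multiple of the ramification indices over $x$. Abhyankar's lemma gives $\nu_{\phi^*u}=\phi^*\nu_u$. The Riemann--Hurwitz formula gives
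\begin{equation}\label{RH}
\chi(\phi^*\nu)-d\chi(\nu)=\sum_x\Big(\frac1{(\phi^*\nu)(x)}-\frac{e_\phi(x)}{\nu(\phi(x))}\Big),
\end{equation}
and every term on the right is at most $0$. We also use the elementary facts that $\chi(\nu)\ge2-\#\supp\nu$, that $\chi(\nu)\ge0$ implies $\#\supp\nu\le4$, and that $\chi(\nu)<0$ implies $\chi(\nu)\le-1/42$.

The following definition adapts the branch abundant points of \cite{CJS}.

\begin{definition}
An orbifold $\nu$ is \textbf{abundant} if $\#\supp\nu^{(k)}$ is bounded as $k\to\infty$.
\end{definition}

Divisors, pullbacks and finite least common multiples of abundant orbifolds are abundant. Since $\chi(\nu^{(k)})\le d^k\chi(\nu)$, an abundant orbifold has $\chi(\nu)\ge0$.

\begin{lemma}\label{abundant}
Suppose that $\chi(\nu^{(k)})\ge0$ for $0\le k\le27$. Then $\nu$ is abundant. If moreover every prime power dividing a value of $\nu$ is at most $m$, then $\nu^{(k+12)}=\nu^{(k)}$ for all $k\ge4\log_2m+3$.
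\end{lemma}

\begin{proof}
Let $\tilde\nu=\lcm(\nu^{(0)},\dots,\nu^{(15)})$. The support of $\tilde\nu^{(12)}$ has at most $64$ points, so $-62\le\chi(\tilde\nu^{(12)})\le d^{12}\chi(\tilde\nu)$. As $2^{12}/42>62$, we get $\chi(\tilde\nu)\ge0$ and $\#\supp\tilde\nu\le4$.

If $x\in\supp\nu^{(15)}$, then $\phi^i(x)\in\supp\nu^{(15-i)}$ for $0\le i\le15$. Hence the orbit of $x$ has at most four points, and $\phi^{15}(x)=\phi^3(x)$. Since $e_{\phi^3}(x)$ divides $e_{\phi^{15}}(x)$, it follows that $\nu^{(15)}\mid\nu^{(3)}$. Thus $\nu^{(k+12)}\mid\nu^{(k)}$ for all $k\ge3$, and $\nu$ is abundant.

Now let $k\ge4\log_2m+3$. It remains to compare $\nu^{(k)}$ and $\nu^{(k+12)}$ at a point $x\in\supp\nu^{(k)}$. Every $\nu^{(i)}$ divides $\tilde\nu$, so again $\phi^3(x)$ lies in a cycle of length at most $4$, and $\phi^{k+12}(x)=\phi^k(x)$. Let $p$ be a prime. If $p$ divides no ramification index of $\phi$ on this cycle, then $e_{\phi^k}(x)$ and $e_{\phi^{k+12}}(x)$ have the same $p$-adic valuation. Otherwise both valuations are at least $\lfloor(k-3)/4\rfloor\ge\lfloor\log_2m\rfloor$, and $p$ divides neither $\nu^{(k)}(x)$ nor $\nu^{(k+12)}(x)$.
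\end{proof}

\section{Components of $\phi^n(x)=\lambda(y)$ of genus at most one}\label{sectower}

Put $Y_n=(\phi^n)^*Y$. Each component of $Y_{n+1}=\phi^*Y_n$ maps onto a component of $Y_n$, so the components of all the $Y_n$ form a rooted tree. Those of genus at most one form a subtree.

\begin{definition}
A \textbf{tower} is a sequence of irreducible covers $u_n:Z_n\to\PP^1$, $n\ge0$, all of genus at most one, such that $Z_{n+1}$ is a component of $\phi^*Z_n$. It is a tower \textbf{over $\lambda$} if $u_0=\lambda$. We write $m_n=\deg u_n$.
\end{definition}

The sequence $m_n$ is nonincreasing. The natural map $F_n:Z_n\to Z_0$ satisfies $u_0\circ F_n=\phi^n\circ u_n$, so it has degree $d^nm_n/m_0$. We first show that $m_n$ must drop at a definite rate while the Euler characteristic is negative.

\begin{lemma}\label{decay}
If a tower has $m_{12}\ge0.999\,m_0$, then $\chi(\nu_{u_0})\ge0$.
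\end{lemma}

\begin{proof}
Let $\PC$ be the union of the forward orbits of the critical values of $\phi$. We need two facts about it.

First, every branch point of every $u_j$ lies in $\PC$. A tail of a tower is a tower, so we may take $j=0$. Suppose that $u_0$ ramifies at $y$ and $u_0(y)\notin\PC$. Then $\phi^n$ is unramified over $u_0(y)$, so $F_n^{-1}(y)$ consists of at least $d^n/m_0$ ramification points of $u_n$. But $u_n$ has at most $2m_0$ ramification points, since $Z_n$ has genus at most one. For large $n$ this is a contradiction.

Second, for any finite set $B$,
\begin{equation}\label{pc}
\#\big(\PC\cap\phi^{-n}(B)\big)\le\#B+n(2d-2).
\end{equation}
Indeed, build $\PC$ by adjoining the orbits of the critical values one at a time. The points added at each stage form an initial segment of an orbit, and $\phi$ sends each of them, other than the last if there is one, to the next. So $\phi$ is injective on $\PC$ after at most $2d-2$ points are removed, and \eqref{pc} follows by induction.

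Suppose that $\chi(\nu_{u_0})<0$. Then there is a set $B$ of at most five branch points with
\[
\sum_{b\in B}\Big(1-\frac1{\min\{\nu_{u_0}(b),7\}}\Big)\ge2+\frac1{42}.
\]
For each $b\in B$ choose $y,y'\in u_0^{-1}(b)$, possibly equal, such that $e_b=\lcm(e_{u_0}(y),e_{u_0}(y'))$ is at least $\min\{\nu_{u_0}(b),7\}$. This can be done, because if all pairwise least common multiples are at most $6$, then the indices over $b$ lie in one of $\{1,2,3,6\}$, $\{1,2,4\}$, $\{1,5\}$.

Take $n=12$, and let $X_y=u_n(F_n^{-1}(y))\subset\phi^{-n}(b)$. The map $u_n$ is injective on a general fiber of $F_n$. Letting that fiber tend to $F_n^{-1}(y)$, we find
\[
\sum_{x\in X_y}e_{\phi^n}(x)\ge\deg F_n\ge0.999\,d^n,
\]
and likewise for $y'$. So at most $0.002\,d^n$ points of $\phi^{-n}(b)$ lie outside $X_y\cap X_{y'}$. If $x\in X_y\cap X_{y'}$ and $x\notin\PC$, then $u_n$ is unramified over $x$, and $u_0\circ F_n=\phi^n\circ u_n$ gives $e_b\mid e_{\phi^n}(x)$. There are at most $d^n/e_b$ such points. By Riemann--Hurwitz and \eqref{pc},
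\[
(\#B-2)d^n+2\le\#\phi^{-n}(B)\le\sum_{b\in B}\frac{d^n}{e_b}+0.01\,d^n+5+n(2d-2).
\]
Hence $1/42\le0.01+(24d-21)/d^{12}\le0.01+27/4096$, which is false.
\end{proof}

\begin{lemma}\label{gap}
Let $u:Z\to\PP^1$ be an irreducible cover with $\chi(\nu_u)\ge0$. If a component of $\phi^*Z$ has degree greater than $\frac{60}{61}\deg u$, then $\phi^*Z$ is irreducible.
\end{lemma}

\begin{proof}
The Galois closure of $u$ has genus at most one. So its Galois group $G$ has an abelian normal subgroup $T$ of index at most $60$. The components of $\phi^*Z$ correspond to the orbits of a subgroup $H\subset G$ on a general fiber of $u$. An $H$-orbit is a union of $j\le60$ orbits of $H\cap T$, all of the same size $t$. Since $T$ is abelian, $t$ divides the size of a $T$-orbit; since $T$ is normal, that size divides $\deg u$. Thus $jt/\deg u$ is $j$ divided by an integer, and is either $1$ or at most $60/61$.
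\end{proof}

\begin{proposition}\label{orbifold}
Suppose there is a tower over $\lambda$. Then there are an integer $s\le40000\log m$ and a $\Gal(\overline K/K)$-invariant orbifold $\nu$ with the following properties: $\nu$ is the orbifold of some cover, $\phi^*\nu=\nu$, $\chi(\nu)\ge0$, and $\nu_{u_s}\mid\nu$ for every tower over $\lambda$.
\end{proposition}

\begin{proof}
Put $i_0=\lfloor1000\log m\rfloor$ and fix a tower over $\lambda$. Since $0.999^{i_0+1}m<1$, there is $j\in\{0,39,\dots,39i_0\}$ with $m_{j+39}\ge0.999\,m_j$. Lemma \ref{decay} gives $\chi(\nu_{u_{j+k}})\ge0$ for $0\le k\le27$. Lemma \ref{gap} then gives $Z_{j+k}=(\phi^k)^*Z_j$ in the same range. By Lemma \ref{abundant}, $\nu_{u_j}$ is abundant, and hence so is $\nu_{u_n}$ for all $n\ge j$.

Let $u$ be the union of those components of $Y_{39i_0}$ that belong to towers over $\lambda$. Then $\nu_u$ is abundant and Galois invariant, and every prime power dividing one of its values is at most $m$. Put $k_0=\lceil4\log_2m\rceil+3$ and
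\[
s=39i_0+k_0,\qquad \nu=\lcm\big(\nu_u^{(k_0)},\dots,\nu_u^{(k_0+11)}\big).
\]
Then $\nu$ is the orbifold of a disjoint union of pullbacks of $u$, it is abundant, and $\phi^*\nu=\nu$ by Lemma \ref{abundant}. Finally $\nu_{u_s}\mid\nu_u^{(k_0)}\mid\nu$.
\end{proof}

\section{Maps with a cyclic symmetry of order at least four}\label{secsym}

We need the directed form of a theorem of Mader \cite{Mader}, and include the standard proof. Directed graphs have no loops or repeated arcs, and connectedness refers to the underlying graph.

\begin{lemma}\label{mader}
In a finite connected vertex-transitive directed graph of out-degree $\kappa$, at least $\kappa$ arcs leave every nonempty proper set of vertices.
\end{lemma}

\begin{proof}
Let $\partial U$ be the number of arcs leaving $U$. In-degrees equal out-degrees, so $\partial U$ also counts the arcs entering $U$. In particular it is positive for nonempty proper $U$. Among such sets minimizing $\partial U$, choose $U$ of least size; it contains at most half of the vertices. If a translate $U'$ of $U$ meets $U$, then $U\cup U'$ is proper, and the inequality $\partial(U\cap U')+\partial(U\cup U')\le\partial U+\partial U'$ forces $U'=U$. So the stabilizer of $U$ is transitive on $U$, and each vertex of $U$ is the tail of the same number $t\ge1$ of arcs leaving $U$. Now $\partial U=t\cdot\#U\ge t+\#U-1\ge\kappa$.
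\end{proof}

By the \emph{ramification} of a map over a set we mean the sum of $e-1$ over all points above that set.

\begin{proposition}\label{rigid}
Let a cyclic group $\langle\gamma\rangle$ of order $N\ge4$ act faithfully on three irreducible curves $W_1,V,W_0$ of genus zero, and let $\pi:V\to V'=V/\langle\gamma\rangle$ be the quotient map. Let $f_1:W_1\to V$ and $f_0:V\to W_0$ be nonconstant maps such that $f_0$ and $f_0\circ f_1$ are equivariant. Then $v=\pi\circ f_1$ satisfies $v\circ\gamma=v$.
\end{proposition}

\begin{proof}
Suppose not. Put $X=W_0/\langle\gamma\rangle$. The maps $v$ and $v\circ\gamma$ have the same composite with the induced map $V'\to X$. So the normalization $D$ of the image of $(v,v\circ\gamma)$ is a non-diagonal component of the normalization of $V'\times_XV'$. It corresponds to an orbit of the monodromy group of $V'\to X$ on ordered pairs of distinct points in a general fiber. We view this orbit as the arc set of a directed graph. The connected components of the graph form a block system, which gives a factorization
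\[
V'\xrightarrow{\ f\ }X'\longrightarrow X\qquad\text{with}\qquad f\circ v\circ\gamma=f\circ v .
\]
Here $k=\deg f\ge2$. On a general fiber of $f$ the graph is connected and vertex-transitive, and its out-degree $\kappa$ is the degree of the first projection $p:D\to V'$.

By equivariance, $\pi$ is the pullback of $W_0\to X$ to $V'$. Hence the pullback of $W_0\to X$ to $X'$ is irreducible of genus zero. Being cyclic of degree $N$, it is totally ramified over a two-point set $A\subset X'$ and unramified elsewhere. The same holds for $\pi$, with a two-point set $A'\subset V'$. By Abhyankar's lemma, $f(A')\subset A$, and $e_f$ is prime to $N$ on $A'$ and divisible by $N$ on $f^{-1}(A)\setminus A'$. By Riemann--Hurwitz, the ramification of $f$ over $X'\setminus A$ equals
\begin{equation}\label{free}
\#f^{-1}(A)-2\le\frac{2k-2}{N}<\frac k2 .
\end{equation}

Suppose that $f$ has a branch point $w\notin A$, with local monodromy permutation $g$. By \eqref{free}, $g$ has more than $k/2$ cycles, so its set of fixed points is nonempty and proper. By Lemma \ref{mader}, at least $\kappa$ arcs have their tail fixed by $g$ and their head moved. A $g$-cycle of such arcs has some length $c\ge2$, and corresponds to a point of $D$ at which $e_p=c$. So the ramification of $p$ over $f^{-1}(w)$ is at least $\kappa/2$. As $v$ factors through $p$, the ramification of $v$ over $f^{-1}(w)$ is at least $\frac12\deg v$. As $v$ factors through $\pi$, its ramification over $A'$ is at least $2(1-1/N)\deg v\ge\frac32\deg v$. The sum exceeds $2\deg v-2$, which is impossible because $W_1$ has genus zero.

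Thus $f$ is unramified outside $A$, and $f^{-1}(A)=A'$. In suitable coordinates $f(y)=y^k$, with $\gcd(k,N)=1$. Then $v\circ\gamma=\zeta v$ with $\zeta^k=1$. From $\gamma^N=1$ we get $\zeta^N=1$, so $\zeta=1$, a contradiction.
\end{proof}

\section{Rational points as sections}\label{secpi}

In Sections \ref{secpi}--\ref{seclat} we assume that there is a tower over $\lambda$, and take $s$ and $\nu$ from Proposition \ref{orbifold}. Since $\phi$ maps $\supp\nu$ into itself, the infinite orbit of $a$ avoids $\supp\nu$.

We use the usual Galois theory of covers \cite{SGA}. Put $G_K=\Gal(\overline K/K)$. Let $\Pi$ be the Galois group over $K(x)$ of the compositum of the function fields of all irreducible covers $u$ over $\overline K$ with $\nu_u\mid\nu$. There is an exact sequence
\[
1\longrightarrow\Delta\longrightarrow\Pi\longrightarrow G_K\longrightarrow1,
\]
and the covers $u:Z\to\PP^1$ defined over $K$ with $\nu_u\mid\nu$ correspond to finite $\Pi$-sets. Because $\phi^*\nu=\nu$, pullback by $\phi$ preserves this class of covers. It corresponds to restriction along an endomorphism $\Phi$ of $\Pi$ over $G_K$, which is unique up to conjugation by $\Delta$.

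A point $b\in\PP^1(K)\setminus\supp\nu$ determines a continuous section $G_K\to\Pi$, up to conjugation by $\Delta$, through which $G_K$ acts on the fibers over $b$. Thus $b\in u(Z(K))$ if and only if this section fixes a point of the $\Pi$-set of $u$. If $\sigma_0$ is a section attached to $a$, then
\[
\sigma_n=\Phi^n\circ\sigma_0
\]
is a section attached to $\phi^n(a)$.

Let $T\subset\Delta$ be a closed abelian subgroup that is normal in $\Pi$, and let $\sigma$ be a section. The sections congruent to $\sigma$ modulo $T$ are the products $c\sigma$, with $c:G_K\to T$ a continuous cocycle for the action given by $\sigma$. So the set $\TT(\sigma,T)$ of their $T$-conjugacy classes is a torsor under $H^1(G_K,T)$. Suppose that an endomorphism $\Psi$ of $\Pi$ over $G_K$ restricts to $\beta:T\to T$, and that $\Psi\circ\sigma\equiv\sigma\pmod T$. Then $\Psi\circ(c\sigma)=(\beta c)(\Psi\circ\sigma)$, so $\Psi$ acts on $\TT(\sigma,T)$ as an affine map with linear part $\beta$. The same applies to quotients of $\Pi$ by normal subgroups contained in $\Delta$.

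Write $[n]_\beta=1+\beta+\dots+\beta^{n-1}$.

\begin{lemma}\label{affine}
Let $R$ be a finite commutative ring, and let $\Psi$ be an affine map, with linear part $\beta\in R^*$, of a torsor under an $R$-module. Then $\Psi^nP-P=[n]_\beta(\Psi P-P)$ for all $P$ and $n\ge0$. There is $r$ with $1\le r\le\#R$, depending only on $R$ and $\beta$, such that $\Psi^r$ is the identity.
\end{lemma}

\begin{proof}
The formula follows by induction. The elements $[n]_\beta$ form the orbit of $0$ under the permutation $z\mapsto\beta z+1$ of $R$, and we take $r$ to be the length of this orbit.
\end{proof}

\begin{lemma}\label{two}
Suppose that $J\subset\Z$ lies in one residue class modulo $M_0$ and is invariant under translation by $rM_0$, where $1\le r\le4$. Then $J$ is a union of at most two residue classes.
\end{lemma}

\begin{proof}
For $r\le4$, every subset of $\Z/r\Z$ is a union of at most two cosets of subgroups.
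\end{proof}

\section{Invariant orbifolds with $\chi(\nu)>0$}\label{secsph}

Let $u:Z\to\PP^1$ be the union of those components of $Y_s$ that belong to towers over $\lambda$. It is defined over $K$ and $\nu_u\mid\nu$, so it corresponds to a nonempty $\Pi$-set $\Omega$ with $\#\Omega\le m$.

\begin{proposition}\label{spherical}
Suppose that $\chi(\nu)>0$. There is a set $I^\circ\subset\Z$, which is a union of at most two residue classes and has period at most $\max\{m,4\}$, such that for $n\ge s$ we have $n\in I^\circ$ if and only if $\phi^{n-s}(a)\in u(Z(K))$.
\end{proposition}

\begin{proof}
Since $\nu$ is the orbifold of a cover, it is also the orbifold of an irreducible Galois cover $h:W\to\PP^1$. Any such cover has genus zero and degree $2/\chi(\nu)$. As $W$ is simply connected, $\Delta$ is the Galois group of $h$. The components of $\phi^*W$ are Galois with orbifold $\nu$, so they have the same degree as $h$. Thus $\phi^*W$ is irreducible, and $\Phi$ is an automorphism. Define $\sigma_n=\Phi^n\circ\sigma_0$ for all $n\in\Z$, and put
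\[
I^\circ=\{n\in\Z:\sigma_{n-s}\text{ fixes a point of }\Omega\}.
\]
We go through the possibilities for the finite group $\Delta\subset\mathrm{PGL}_2(\overline K)$.

\smallskip
\noindent\textbf{Case 1: $\Delta$ is $A_4$, $S_4$ or $A_5$.} These groups have trivial center and outer automorphism group of order at most $2$. So the composite $\Psi$ of $\Phi^2$ with conjugation by some element of $\Delta$ is trivial on $\Delta$. For $g\in\Pi$, the element $\Psi(g)g^{-1}$ of $\Delta$ centralizes $\Delta$, so $\Psi$ is the identity. Hence $I^\circ$ has period at most $2$.

\smallskip
\noindent\textbf{Case 2: $\Delta\cong(\Z/2\Z)^2$.} Let $\beta=\Phi|_\Delta$. The ring $\F_2[\beta]$ has at most four elements. Lemma \ref{affine}, applied to $\TT(\sigma_0,\Delta)$, shows that $I^\circ$ has period at most $4$, and Lemma \ref{two} finishes this case.

\smallskip
\noindent\textbf{Case 3: $\Delta$ is cyclic, or dihedral of order at least $6$.} Let $T=\Delta$ in the cyclic case, and let $T$ be the rotation subgroup in the dihedral case. Every subgroup of $T$ is normal in $\Pi$ and stable under $\Phi$. Each $g\in\Pi$ acts on $T$ by a power map, and $\Phi(g)$ acts by the same one. Since $T$ is its own centralizer in $\Delta$,
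\begin{equation}\label{modT}
\Phi(g)\equiv g\pmod T\qquad(g\in\Pi).
\end{equation}

Let $\Omega_0$ be the $\Pi$-set of the largest intermediate cover $Y\to Y^0\to\PP^1$ whose orbifold divides $\nu$. The group $\Delta$ is transitive on $\Omega_0$, so all points of $\Omega_0$ have the same stabilizer $T'$ in $T$. The map $Z\to(\phi^s)^*Y^0$ gives a map $\theta:\Omega\to\Omega_0$ with $\theta(g\omega)=\Phi^s(g)\theta(\omega)$. Hence the stabilizer in $T$ of any point of $\Omega$ lies in $T'$, and $\sigma_n$ fixes a point of $\Omega_0$ whenever $n\in I^\circ$.

We claim that \emph{if $\#T'\ge4$, then $T'$ acts trivially on $\Omega$}. The points of $\Omega$ are the maps $W\to Z$ over $\PP^1$, on which $\Delta$ acts by precomposition. Such a map is determined by the resulting $y:W\to Y$, which satisfies $\lambda\circ y=\phi^s\circ h$. Let $B:W\to W$ be a lift of $\phi^s$, so that $h\circ B=\phi^s\circ h$ and $B\circ\gamma=\Phi^s(\gamma)\circ B$ for $\gamma\in\Delta$. The pair $(y,B)$ defines a map $f_1$ from $W$ onto a component $V$ of the normalization of $Y\times_{\PP^1}W$. The curve $V$ has genus zero. It is Galois over $Y$, with group the stabilizer in $\Delta$ of a point of $\Omega_0$, and this group contains $T'$. The projection $f_0:V\to W$ is $T'$-equivariant. So is $f_0\circ f_1=B$, if $T'$ acts on the source through $\Phi^{-s}$. By Proposition \ref{rigid}, the map $W\to V/T'$ is $T'$-invariant. Therefore so is $y$, which proves the claim.

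Let $T_0\subset T'$ be the kernel of the action of $T$ on $\Omega$. By the claim, either $T_0=T'$, or $T_0=1$ and $\#T'\in\{2,3\}$. In both situations $T/T_0$ has a free orbit on $\Omega$. Thus
\[
\#(T/T_0)\le m\qquad\text{and}\qquad\#(T'/T_0)\le3 .
\]
From now on we work in $\Pi/T_0$. By \eqref{modT} and Lemma \ref{affine}, $\Phi$ acts on $\TT(\sigma_0,T/T_0)$ with order at most $\#(T/T_0)$. So $I^\circ$ has period at most $m$.

To count residue classes, we may assume there is some $n_0\in I^\circ$. Put $\sigma=\sigma_{n_0}$. Let $A=T$ if $T$ is transitive on $\Omega_0$, and $A=\Delta$ otherwise. In either case $A$ is transitive on $\Omega_0$ with all stabilizers equal to $T'$. The integers $k$ for which $\Phi^k\circ\sigma$ is $A$-conjugate to $\sigma$ modulo $T'$ form a subgroup $M_0\Z$, with $M_0\ge1$.

Let $n\in I^\circ$. Some $A$-conjugate of $\sigma_n$ has a fixed point on $\Omega_0$ in common with $\sigma$. This conjugate is congruent to $\sigma$ modulo $A$, by \eqref{modT}, and hence modulo $T'$. Therefore $I^\circ\subset n_0+M_0\Z$.

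Compose $\Phi^{M_0}$ with conjugation by an element of $A$ to get $\Psi$ with $\Psi\circ\sigma\equiv\sigma\pmod{T'}$. By Lemma \ref{affine}, $\Psi$ acts on $\TT(\sigma,T'/T_0)$ with some order $r\le3$. So $\Phi^{rM_0}\circ\sigma$ is $\Delta$-conjugate to $\sigma$ modulo $T_0$, and $I^\circ$ is invariant under translation by $rM_0$. Now apply Lemma \ref{two}.
\end{proof}

\section{Invariant orbifolds with $\chi(\nu)=0$}\label{seclat}

\begin{proposition}\label{lattes}
Suppose that $\chi(\nu)=0$. Then $\phi$ is a Latt\`es map, and there is a periodic set $I^\circ\subset\Z$ that agrees with $I$ for $n\ge4\log_2m$. Its period $M$ satisfies $M\le\max\{2m,(m^2-4)/8\}$, and $M\le\max\{m,4\}$ unless $K$ contains an imaginary quadratic field. If $Y$ has genus zero, then $M\le2m$ and $I^\circ$ is a union of at most two residue classes.
\end{proposition}

\begin{proof}
By \eqref{RH} we have $\nu(\phi(x))=e_\phi(x)\nu(x)$ for all $x$. So $\phi$ is a Latt\`es map, with the following description \cite[Sections 3--4]{Milnor}. There are a lattice $\Lambda\subset\C$ and a group $\mu$ of roots of unity, of order $q\in\{2,3,4,6\}$, such that the orbifold $(\PP^1(\C),\nu)$ is $\C/(\Lambda\rtimes\mu)$. The map $\phi$ is induced by an affine map of $\C$ whose derivative $\alpha$ satisfies $\alpha\Lambda\subset\Lambda$ and $|\alpha|^2=d$.

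Thus $\Delta=T\rtimes\mu$, where $T$ is the profinite completion of $\Lambda$, and we may take $\Phi|_T=\alpha$. The nontrivial elements of $T$ are exactly the elements of infinite order in $\Delta$, so $T$ is normal in $\Pi$. Let $\rho$ be the conjugation action of $\Pi$ on $T$. The ring $\OO=\Z[\mu,\alpha]$ is $\Z$ or an imaginary quadratic order.

Suppose that an endomorphism $\Psi$ of $\Pi$ over $G_K$ acts on $T$ by a nonzero $\beta\in\OO$. Writing $\Psi(g)=\delta g$ with $\delta\in\Delta$, we have
\begin{equation}\label{conj}
\rho(g)\beta\rho(g)^{-1}=\rho(\delta)^{-1}\beta\in\mu\beta .
\end{equation}
In particular, $\Psi(g)\equiv g\pmod T$ if $\rho(g)$ commutes with $\beta$. Taking $\Psi=\Phi$, and noting that $\rho(\Pi)$ normalizes $\mu=\rho(\Delta)$, we see that $\Pi$ acts on $\OO$ by ring automorphisms. There are two possibilities.

\emph{The real type: $\OO=\Z$, or $\Pi$ acts nontrivially on $\OO$.} Here $\bar\alpha\in\mu\alpha$ by \eqref{conj}, so $\alpha^2\in\mu\Z$. If $q=3$, write $\bar\alpha=\eta^2\alpha$ with $\eta\in\mu$; then $\eta\alpha$ is real, so already $\alpha\in\mu\Z$. Put $t=1$ if $q=3$ and $t=2$ otherwise. Composing $\Phi^t$ with conjugation by an element of $\mu$ gives an endomorphism $\Psi$ acting on $T$ by an integer $\beta$. Put $R_0=\Z$ and $\mu_0=\mu\cap\{\pm1\}$.

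\emph{The complex type: $\OO\ne\Z$, and $\Pi$ acts trivially on $\OO$.} Put $t=1$, $\Psi=\Phi$, $\beta=\alpha$, $R_0=\OO$ and $\mu_0=\mu$. The subgroup $T\sigma_0(G_K)$ defines a model of $\C/\Lambda$ over $K$ with a rational point above $a$. This is an elliptic curve with Tate module $T$. Its endomorphisms in $\OO$ commute with $G_K$, so they are defined over $K$. Their action on an invariant differential embeds $\OO$ in $K$. So this type requires $K$ to contain an imaginary quadratic field.

\smallskip
We now reduce to an affine problem, in both types at once. For a tower over $\lambda$ we have $\lambda\circ F_s=\phi^s\circ u_s$, and the orbifold of the right side divides $\nu$. So $\nu_\lambda\mid\nu$. In this section we let $\Omega$ be the $\Pi$-set of $\lambda$ itself; then $n\in I$ if and only if $\sigma_n$ fixes a point of $\Omega$. The group $\mu$ permutes the $T$-orbits $\Omega_1,\Omega_2,\dots$ transitively. Let $\mu'$ be their common stabilizer and $q'$ its order. Each $\Omega_i$ has size
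\[
N=mq'/q .
\]
If $q'=1$, then $Y$ covers $\C/\Lambda$. Hence $q'\ge2$ when $Y$ has genus zero.

Fix $j$ with $0\le j<t$. Put $\TT=\TT(\sigma_j,T)$, a torsor under the $R_0$-module $H=H^1(G_K,T)$. By \eqref{conj}, $\Psi$ is the identity modulo $T$, so it acts affinely on $\TT$ with linear part $\beta$. Each $\zeta\in\mu_0$ commutes with $\rho(\Pi)$, and so is central in $\Pi/T$. Conjugation by $\zeta$ is therefore an affine map of $\TT$, with linear part $\zeta$, that commutes with $\Psi$.

Let $\LL_i\subset\TT$ be the set of classes that fix a point of $\Omega_i$, and let $T_i$ be the stabilizer in $T$ of any point of $\Omega_i$. If $\sigma$ fixes a point of $\Omega_i$, then $c\sigma$ does so exactly when $c$ becomes a coboundary in $T/T_i$. Thus $\LL_i$ is empty or a coset of
\[
L_i=\ker\big(H\to H^1(G_K,T/T_i)\big)\supset NH .
\]
The group $\mu_0$ permutes the $\LL_i$ as it permutes the $\Omega_i$. We have $j+tk\in I$ if and only if $\Psi^k\sigma_j\in\bigcup_i\LL_i$, and this can be tested in $\TT/NH$.

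Write $R_0/NR_0=R_{\mathrm{nil}}\times R$, where $\beta$ is nilpotent in the first factor and a unit in the second. Then $\TT/NH$ splits accordingly as a product. Since $R_0/NR_0$ has length at most $k_1=\lfloor2\log_2m\rfloor$, the map $\Psi^{k_1}$ is constant on the first factor. Its value is the unique fixed point of $\Psi$ there, which is also fixed by $\mu_0$. Replace $\TT$ by the fiber of $\TT/NH$ over this fixed point, $H$ by the corresponding $R$-module, and $\LL_i,L_i$ by their intersections with these. Now $\Psi$ has finite order on $\TT$, and there is $P\in\TT$ such that
\begin{equation}\label{criterion}
j+tk\in I\iff\Psi^kP\in\bigcup_i\LL_i\qquad(k\ge k_1).
\end{equation}
Define $I^\circ$ by the right side of \eqref{criterion}, for each $j$ and all $k\in\Z$. It is periodic and agrees with $I$ for $n\ge4\log_2m$. We may assume that it is nonempty.

When $q$ is even, let $\iota$ be the action of $-1\in\mu_0$ on $\TT$. If $g$ is an affine map commuting with $\iota$, with linear part $\dot g$, then for every $P'\in\TT$,
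\begin{equation}\label{iota}
gP'-\iota gP'=\dot g(P'-\iota P'),\qquad 2(gP'-P')=(\dot g-1)(P'-\iota P').
\end{equation}

\smallskip
\noindent\textbf{Case 1: the real type.} Since $\beta\in\Z$, the map $\Psi$ permutes each $\TT/L_i$. Suppose first that $q'$ is even. Then $\iota\LL_i=\LL_i$, and \eqref{iota} gives $2(\Psi P'-P')\in L_i$ for $P'\in\LL_i$. By Lemma \ref{affine}, the orbit of $\LL_i$ in $\TT/L_i$ has at most two elements. So $M\mid4$, and Lemma \ref{two} applies.

Suppose that $q'$ is odd. Then either $t=1$, or $q$ is even and $N\le m/2$. Lemma \ref{affine} gives $M\le tN\le m$. If $q'=3$, then $\mu_0$ is transitive on the $\Omega_i$, and $\bigcup_i\LL_i$ is empty or a single $\mu_0$-orbit in $\TT/L_1$. As $\Psi$ permutes these orbits, each of the at most two values of $j$ contributes at most one residue class to $I^\circ$. This completes Case 1.

\smallskip
For the rest of the proof we are in the complex type. Write $\LL=\LL_1$ and $L=L_1$, so that $\bigcup_i\LL_i=\mu\LL$. After translating $I^\circ$ and moving $P$ by an element of $\mu$, we may assume that $P\in\LL$.

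For each prime power $\ell^k$ exactly dividing $N$, use the subscript $\ell$ for $\ell$-primary parts. Thus $\TT=\prod\TT_\ell$ and $\LL=\prod\LL_\ell$, and $R_\ell$ is a direct factor of $\OO/\ell^k\OO$. We record a multiple $b_\ell$ of the order of $\Phi$ on $\TT_\ell$, assuming that $q$ is even.
\begin{itemize}
\item If $\ell$ is odd, then $\iota$ has a unique fixed point in $\TT_\ell$. Taking it as origin, $\Phi$ becomes multiplication by $\alpha$. We put $b_\ell=\ell^{k-1}\#(\OO/\ell\OO)^*$, an even number less than $\ell^{k+1}$.
\item If $\ell=2$ and $\alpha^2\equiv1\pmod{2R_2}$, then $[2^{k+1}]_\alpha=\prod_{i=0}^k(1+\alpha^{2^i})$ vanishes in $R_2$. We put $b_2=2^{k+1}$.
\item If $\ell=2$ and $\alpha^2\not\equiv1\pmod{2R_2}$, then $R_2/2R_2\cong\F_4$ and $\alpha-1$ is a unit. So $\Phi$ has a unique fixed point in $\TT_2$, and we put $b_2=3\cdot2^{k-1}$.
\end{itemize}

\smallskip
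\noindent\textbf{Case 2a: the complex type, $q'\ge3$.} Here $\OO=\Z[\mu']$ is a maximal order. Since $T_1$ is stable under $\mu'$, the quotient $T/T_1$ is an $\OO$-module with $N$ elements. It is killed by an ideal $\mathfrak a$ of norm $N$. So $L$ is an $\OO$-submodule containing $\mathfrak aH$, and by Lemma \ref{affine}, $\Phi$ acts on $\TT/L$ with order at most $N$. It permutes the $\mu$-orbits in $\TT/L$, of which $\mu\LL$ is one. Hence $I^\circ$ is a single residue class, and $M\le N\le m$.

\smallskip
\noindent\textbf{Case 2b: the complex type, $q'=2$.} Put $Q=P-\iota P\in L$ and $R'=\{z\in R:zQ\in L\}$. This is an additive subgroup containing $1$. It is therefore the image of an order $\Z+f\OO$; in particular it is a subring, and $\#(R'/2R')\le4$.

Let $G=\Z\times\mu$ act on $\TT$, with $(n,\zeta)$ acting as $\Phi^n\zeta$. Then $I^\circ$ is the projection to $\Z$ of $\Sigma=\{g\in G:gP\in\LL\}$. By the first identity in \eqref{iota}, $\Sigma$ lies in the finite index subgroup $G'=\{g:\dot g\in R'\}$. Let $M_0\Z$ be the projection of $G'$, and choose $g_0\in G'$ above $M_0$. The group $G'$ acts on $\TT/R'Q$, and $\LL$ is a union of cosets of $R'Q$. The second identity in \eqref{iota} gives $2(g_0P-P)\in R'Q$. By the formula in Lemma \ref{affine}, the $g_0$-orbit of $P$ in $\TT/R'Q$ has length $r\le\#(R'/2R')\le4$. As $G'$ is abelian, $g_0^r\Sigma=\Sigma$. By Lemma \ref{two}, $I^\circ$ is a union of at most two residue classes.

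We turn to the period. For odd $\ell$, the coset $\LL_\ell$ is stable under $\iota$, so it contains the origin. It is therefore preserved by each power of $\alpha$ that is congruent to an integer in $R_\ell$. The group $(\OO/\ell^k\OO)^*/(\Z/\ell^k\Z)^*$ has order $c_\ell=\ell^{k-1}(\ell+\epsilon_\ell)$ with $\epsilon_\ell\in\{-1,0,1\}$, so $\Phi^{c_\ell}$ preserves $\LL_\ell$. With $c_2=b_2$, we conclude that $M$ divides $\lcm_\ell c_\ell$.

Put $c_\ell'=c_\ell/2$ if $c_\ell$ is even, and $c'_\ell=c_\ell$ otherwise. Then $M\le2\prod c'_\ell$. We have $c_\ell'\le\ell^k$, with the single exception $c_2=3$, $k=1$. Apart from this exception, $M\le2N$. In the exceptional case, either all $c_\ell$ are odd and $M\le\frac32N$, or some odd $\ell$ has $c'_\ell\le\ell^{k-1}(\ell+1)/2\le\frac23\ell^k$, and again $M\le2N$. So $M\le2N\le2m$.

\smallskip
\noindent\textbf{Case 2c: the complex type, $q'=1$.} Here $m=qN$, and Lemma \ref{affine} gives $M\le N^2$. If $q\ge3$, then $M\le m^2/9\le\max\{2m,(m^2-4)/8\}$. If $q=2$ and $N\le4$, then $M\le4N=2m$. So let $q=2$ and $N\ge5$. It suffices to prove that $M<N^2/2$, for then $M\le(N^2-1)/2=(m^2-4)/8$.

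The period $M$ divides $b=\prod b_\ell$. We have $b\le N\prod_{\ell\mid N}\ell$, with strict inequality if $N$ has an odd prime factor. If $N$ is not squarefree, this gives $b<N^2/2$, since $N\ne4$. If $N$ is squarefree, then $b<N^2$, and we need only exclude $M=b$.

Suppose that $M=b$. Then the $b_\ell$ are pairwise coprime, and $\Phi$ has order exactly $b_\ell$ on $\TT_\ell$. So there is an odd prime $\ell$ such that either $N=\ell$, or $N=2\ell$ and $b_2=3$. Moreover $\alpha$ generates $R_\ell^*$, which has order $b_\ell$, so $\alpha^{b_\ell/2}=-1$. Hence $\Phi^{b/2}=\iota$ on $\TT_\ell$. If $N=2\ell$, both maps are the identity on $\TT_2$; for $\iota$ this holds because it fixes the unique fixed point of $\Phi$ and $-1=1$ in $R_2$. So $\Phi^{b/2}=\iota$ preserves $\mu\LL$, and $M\mid b/2$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{secproofs}

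We use Faltings' theorem in the following form \cite{Faltings}: a geometrically irreducible curve of genus at least two over a finitely generated field of characteristic zero has only finitely many rational points.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Fix $k\ge0$. Each $n\in I$ with $n\ge k$ gives a $K$-point on $\phi^k(x)=\lambda(y)$ with $x=\phi^{n-k}(a)$, and these points are distinct. All but finitely many are nonsingular, and so give points of $Y_k(K)$. A geometric component of $Y_k$ containing a $K$-point is defined over $K$. By Faltings' theorem, all but finitely many of our points lie on components of genus at most one.

If there is no tower over $\lambda$, then by K\"onig's lemma some $Y_k$ has no such component. Then $I$ is finite, $M=1$, and there is nothing to prove.

Otherwise take $s$ and $\nu$ from Proposition \ref{orbifold}. If $\chi(\nu)=0$, let $I^\circ$ be given by Proposition \ref{lattes}. If $\chi(\nu)>0$, let $Z$ and $I^\circ$ be as in Section \ref{secsph}. By K\"onig's lemma again, for large $k$ every component of $Y_k$ of genus at most one maps into $Z\subset Y_s$. So $\phi^{n-s}(a)\in u(Z(K))$ for all but finitely many $n\in I$. Conversely, this condition implies $n\in I$.

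In both cases, $I\setminus I^\circ$ is finite and $I$ contains every $n\in I^\circ$ with $n\ge40000\log m$. So $M$ is the period of $I^\circ$, and Theorem \ref{general}(c) holds. The bounds on $M$ and on the number of progressions are those of Propositions \ref{spherical} and \ref{lattes}. Replacing each residue class $J$ in a decomposition of $I^\circ$ by $J+M\Z$ makes the moduli divide $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leftfactor}]
Let $\phi^{n_0}=\lambda\circ g$, and let $k$ be a finitely generated field over which $\phi$, $\lambda$ and $g$ are defined. Take $a$ transcendental over $k$ and $K=k(a)$. Then $I=\{n:\phi^n\in\lambda\circ k(x)\}$, which contains all $n\ge n_0$. Apply Theorem \ref{general}(c).
\end{proof}

\section{Examples}\label{secex}

This section proves Theorem \ref{sharp}. Parts (a) and (b) share a construction. Let $\delta=\sqrt{-D}$ with $D$ a positive integer, and let $f\ge2$. Put
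\[
\OO=\Z[\delta],\qquad\OO_f=\Z+f\delta\Z,\qquad E=\C/\OO,\qquad E'=\C/\OO_f .
\]
The identity of $\C$ induces an isogeny $\psi:E'\to E$ of degree $f$. We have $\mathrm{Hom}(E',E)=\OO\psi$ and $\mathrm{End}(E')=\OO_f$.

Choose Weierstrass models over a number field $k_0$ over which $\psi$, all endomorphisms and all $2$-torsion points are defined. Replace both curves by their quadratic twists by an indeterminate $\tau$, over $k=k_0(\tau)$. Every map from $\PP^1$ to an elliptic curve is constant, so now $E(k)=E[2]$ and $E'(k)=E'[2]$. Let $K=k(E')$, and let $P\in E(K)$ be the point given by $\psi$. Then
\begin{equation}\label{MW}
E(K)=E[2]\oplus\OO P,\qquad\psi(E'(K))=\psi(E'[2])\oplus\OO_fP .
\end{equation}
We write $x$ for the Weierstrass $x$-coordinate on either curve.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $D=f=m$ and $\alpha=1+\delta$. Let $\xi\in E[2]$ be the class of $1/2$. As $m$ is even, $\psi(E'[2])=\{0,\xi\}$. Define $\phi,\lambda\in K(x)$, of degrees $m+1$ and $m$, by
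\[
\phi(x(z))=x(\alpha z+\xi),\qquad\lambda(x(z'))=x(\psi(z')).
\]
For $z\in E(K)$ of infinite order, $x(z)\in\lambda(\PP^1(K))$ if and only if $z\in\psi(E'(K))$. Indeed, if $\psi(z')=z$ and $x(z')\in K$, then each conjugate of $z'$ is $\pm z'$, and the minus sign would force $z=-z$.

For $a=x(z)$ we have $\phi^n(a)=x(\alpha^nz+[n]_\alpha\xi)$. Modulo $m\OO$,
\[
\alpha^n\equiv1+n\delta,\qquad[n]_\alpha\equiv n+\tbinom n2\delta .
\]
So $[n]_\alpha\xi\in\{0,\xi\}$ exactly when $\binom n2$ is even, that is, when $n\equiv0,1\pmod4$. By \eqref{MW}, the choice $z=mP$ gives $I=\{n:n\equiv0,1\pmod4\}$. The choice $z=P$ adds the condition $\alpha^n\in\OO_m$, which says that $m\mid n$. Since $m\equiv2\pmod4$, it gives $I=2m\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Take $f=\ell$, and choose $D$ with $-D$ a nonsquare modulo $\ell$, so that $\OO/\ell\OO=\F_{\ell^2}$. Choose $\alpha\in\OO$ with $|\alpha|>1$ whose image generates $\F_{\ell^2}^*$. Put $Y=E'$, $a=x(P)$, and
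\[
\phi(x(z))=x(\alpha z),\qquad\lambda(z')=x(\psi(z')+\delta P).
\]
Then $m=2\ell$. By \eqref{MW}, $n\in I$ if and only if the image of $\alpha^n$ lies in $\Xi=\pm\delta+\F_\ell$. The stabilizer of $\Xi$ in $\F_{\ell^2}^*$ acts freely on $\Xi$, so its order divides $\gcd(2\ell,\ell^2-1)=2$. It is therefore $\{\pm1\}$, and $M=(\ell^2-1)/2=(m^2-4)/8$.

An infinite progression in $I$ maps onto a coset $cU\subset\Xi$ of a subgroup $U\subset\F_{\ell^2}^*$. Comparing coefficients of $\delta$ shows that $U\cap\F_\ell^*\subset\{\pm1\}$. So the norm $z\mapsto z^{\ell+1}$ takes at most two values on $cU$. It takes each value at most four times on $\Xi$, whence $\#U\le8$. Since $\#\Xi=m$, at least $m/8$ progressions are needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Let $\lambda(x)=x^m$. If $\phi(x)=2x^{m+1}$ and $a=1$, then $\phi^n(a)$ is a power of $2$ with exponent congruent to $n$ modulo $m$, so $I=m\N$. (Maps of this shape are treated in \cite{CJS}.) If $m$ is a power of $2$, $\phi(x)=x^2$ and $a=2$, then $I=\{n:n\ge\log_2m\}$.
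\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(d)]
We use a member of the family (5d) in \cite[Theorem 1.2]{CJS}. Let
\[
\phi(x)=\frac{16x(x-1)}{(5x-4)^2}=1-\Big(\frac{3x-4}{5x-4}\Big)^2,\qquad\lambda(y)=\phi(y^2).
\]
Let $\tau$ be a real transcendental number, and put $a=4\tau^2/(1+\tau^2)^2$ and $x_n=\phi^n(a)$. Both $a$ and $1-a$ are squares in $\Q(\tau)$. By induction, $1-x_n$ and $(-1)^nx_n$ are nonzero squares in $\Q(\tau)$ for every $n$. The two preimages of $x_{n+1}$ under $\phi$ are $x_n$ and $16(1-x_n)/(16-15x_n)$. So for any $K\supset\Q(\tau)$,
\[
n+1\in I\iff x_n\text{ or }16-15x_n\text{ is a square in }K .
\]

Take $K=\Q(\tau,\sqrt{16-15x_n}:0\le n<2k)$. Since $x_n<1$, this is a subfield of $\R$, and $x_n$ is a square in $K$ exactly when $n$ is even. Thus $I$ contains all odd positive integers, as well as $2,4,\dots,2k$.

The critical points $4/5$ and $4/3$ of $\phi$ are real, and $\phi$ maps $\PP^1(\R)$ into $(-\infty,1]\cup\{\infty\}$. So $16/15$ is not a critical value of $\phi^3$, and the curve $y^2=16-15\phi^3(x)$ has genus at least $3$. By Faltings' theorem, $I$ contains only finitely many even integers. An infinite progression with one even term has infinitely many, so each of $2,4,\dots,2k$ must occur as a singleton in any decomposition of $I$.
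\end{proof}

\end{document}
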